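\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\fA}{\mathfrak A}
\newcommand{\sA}{\mathsf A}
\newcommand{\bA}{\mathbf A}
\newcommand{\bi}{\mathbf i}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf Effective Potentials in Decentralized Network Formation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
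I study the long-run distribution of a network formed by $N$ myopic agents who need not value the structures they build equally. Such games have no potential, and their dynamics are irreversible. I show that a potential nevertheless emerges. Around any linearly stable block equilibrium, the stationary distribution is within $O(N^{-1/2}\log N)$, in total variation, of the Gibbs measure of a potential game in which no valued structure has more than four agents. This holds for any finite sets of agent types and motifs, and for values of either sign. The three- and four-agent values solve finitely many linear equations, and four cannot be lowered to three. I also show that the jumps at phase transitions survive small departures from potential games.
\end{abstract}

\section{Introduction}

The participants in an economic structure seldom gain the same amount from it. The buyer at the head of a supply chain and the intermediary in its middle have different stakes, and a person who reaches a friend of a friend gains more than the friend who makes the introduction. When agents revise their links in pursuit of such gains and their choices are noisy, the network settles into a stationary distribution. This distribution is what the theory predicts, and it is the likelihood that an econometrician needs. This paper computes it for large networks.

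So far the computation has been possible for a knife-edge class of games. Betancourt (2025) shows that a network formation game has a potential exactly when the participants in each structure value it equally. With logit shocks, this is also exactly when the dynamics are reversible. The stationary distribution is then a Gibbs measure, that is, an exponential random graph model (ERGM). Without equal values, it is known only as the solution of a linear system with $2^{N(N-1)}$ unknowns. That paper closes by asking how to go beyond potential games, and whether its phase transitions survive there.

My main result is that a large network behaves as if it had a potential, even when the game is far from having one. Take any finite collection of motifs, and let the value of each depend arbitrarily on the role and type of the agent who receives it. Consider an equilibrium of the mean dynamics that treats agents of the same type alike and is linearly stable. I call the set of networks near it a \emph{phase}. Theorem \ref{thm:main} shows that, within the phase, the stationary distribution is asymptotically the Gibbs measure of an explicit \emph{effective potential}. However large the original motifs are, this potential involves only structures with at most four agents.

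The approximation is in total variation, so it gives the probability of every event up to a vanishing error. Graph limits give much less: they fix the leading order of motif counts but not the likelihood. Indeed, an ERGM and the Erd\H{o}s--R\'enyi model with the same graph limit are typically at total variation distance close to one.

The number four has a simple origin. A structure on $n$ agents is worth about $N^{2-n}$, and its centered count fluctuates by about $N^{n/2}$. Its contribution to the log-likelihood therefore fluctuates by about $N^{2-n/2}$. This is large for $n=3$, of order one for $n=4$, and small for $n\ge5$. The stationarity equation turns out to be triangular, so it can be solved exactly up to four agents. It remains to show that a measure which nearly solves the equation is near the true solution. The process is irreversible and has interactions of both signs, so the usual coupling arguments do not apply. I replace them with a gradient estimate that needs only linear stability.

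I then give two conditions under which a single phase carries almost all the probability, so that the theorem describes the full stationary distribution. One of them covers small perturbations, of any sign, of potential games with complementarities. It shows that their jumps in density persist. In general I do not determine how probability is divided among several phases.

Finally, I study a model of intermediation. There, agents who care only about indirect connections generate a network that looks as if they valued popularity and suffered from congestion. A variant with fees shows that three-agent incentives can create four-agent terms that no three-agent potential reproduces.

\subsection{Related Literature}

The link between logit dynamics and Gibbs measures in potential games goes back to Blume (1993). Butts (2009), Chandrasekhar and Jackson (2012), Mele (2017) and Betancourt (2025) use it to give ERGMs a strategic foundation, and all of them restrict payoffs so that a potential exists. Actor-oriented models (Snijders, 2001) drop this restriction and are studied mainly by simulation. The tree method of Young (1993) needs no potential, but it concerns vanishing noise. To my knowledge, no earlier result approximates in total variation the stationary distribution of a general non-potential model of this kind.

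For ERGMs themselves, Chatterjee and Diaconis (2013) obtain the graph limit. With positive interactions, Bhamidi, Bresler and Sly (2011) and Bresler, Nagaraj and Nichani (2024) prove fast mixing, globally or within a phase. Reinert and Ross (2019) and Winstein (2026) compare these models with Erd\H{o}s--R\'enyi models in Wasserstein distance. Mukherjee and Xu (2023) and Winstein (2026) show that the total variation distance between the two tends to one. Winstein also shows that the conditional probability of a link is governed by wedges and triangles, and Lemma \ref{lem:moments} below is related to his estimates. Liu, Liu and Lu (2026) study finer fluctuations of subgraph counts. Fang, Liu and Wang (2026) derive Poincar\'e inequalities from metastable mixing in a conditioned model. All of this work starts from a known Gibbs measure.

The proofs borrow several ideas. Searching for an approximately stationary measure is the strategy of the relative entropy method (Yau, 1991; Jara and Menezes, 2018). Bodineau and Dagallier (2022) use it with a Gibbs correction for two-point correlations in the exclusion process. My equation for the effective potential is a form of the Hamilton--Jacobi equation of Freidlin and Wentzell (2012). Grading centered counts by their number of vertices follows Janson (1994). The gradient estimate follows Bakry and \'Emery (1985); see Boudou et al.\ (2006) and G\"obel et al.\ (2026) for discrete reversible versions. The proof of Proposition \ref{prop:global} uses a sharp-threshold argument of the kind found in Graham and Grimmett (2006).

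\section{A Static Network Formation Game}

\subsection{Strategies and payoffs}

There are $N$ agents. Agent $i$ has a type $\theta_i$ in a finite set $\Theta$. A fixed fraction $w_\theta>0$ of agents has type $\theta$, and $N$ runs over values for which every $Nw_\theta$ is an integer. Each agent chooses her outgoing links. The result is a directed network $g$, which is a set of ordered pairs $ij$ with $i\neq j$.

A \emph{motif} $m$ is a directed network on $n_m$ typed nodes, none of them isolated. It need not be connected. A \emph{realization} of $m$ in $g$ is a type-preserving injection $\varphi$ from its nodes to the agents such that $\varphi(m)\subseteq g$. A \emph{motif game} consists of a finite set of motifs and a value $a_{m,r}\in\R$ for each node $r$ of each motif. Payoffs are
\begin{equation}
U_i(g)=\sum_m N^{2-n_m}\sum_r a_{m,r}\,\#\{\text{realizations $\varphi$ of $m$ in $g$ with }\varphi(r)=i\}.
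\end{equation}
If $a_{m,r}=a_m$ for every node $r$ with an outgoing link, the game has the potential
\[
\Phi_N(g)=\sum_m a_mN^{2-n_m}\,\#\{\text{realizations of $m$ in $g$}\}.
\]
I impose no such restriction.

\subsection{Local densities}

When reciprocity is valued, the two links of a pair interact at order one. I therefore treat the pair as the basic unit. Its state is $s_{ij}=(\mathbf 1\{ij\in g\},\mathbf 1\{ji\in g\})\in S=\{0,1\}^2$. I write $\bar s$ for $s$ with its entries exchanged.

\begin{definition}
A \emph{pattern} $H$ is a finite simple graph with $n_H$ typed vertices and an ordered, possibly empty, list of \emph{roots}. The other vertices are \emph{free}. No edge joins two roots, and no free vertex is isolated. Each edge has an orientation $ab$ and a label $f_{ab}:S\to\R$. Given distinct agents $\bi$ with the types of the roots, the \emph{density} $t_H^{\bi}(g)$ is the average of $\prod_{ab}f_{ab}(s_{\varphi(a)\varphi(b)})$ over the type-preserving injections $\varphi$ that send the roots to $\bi$.
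\end{definition}

The marginal utility $\Delta_{ij}(g)=U_i(g\cup\{ij\})-U_i(g\setminus\{ij\})$ is an affine function of finitely many densities rooted at $(i,j)$. Its coefficients depend on $\theta_i$, $\theta_j$ and $s_{ij}$, and they converge at rate $1/N$.

\section{Dynamic Network Formation}

\subsection{Stochastic meeting of agents}

Agent $i$ meets agent $j$ at a positive Poisson rate. After the meeting, link $ij$ is present with probability $F(\Delta_{ij}(g))$, where $F:\R\to(0,1)$ is smooth and increasing. Logit shocks give $F(\Delta)=1/(1+e^{-\beta\Delta})$ with $\beta>0$. The main theorem uses only the following property.

\begin{assumption}\label{A}
Link $ij$ changes state at rate $\gamma_N(\theta_i,\theta_j,s_{ij},z_{ij}(g))$. Here $z_{ij}$ is a vector of densities rooted at $(i,j)$, for a fixed finite list of patterns for each pair of types. There is a smooth function $\gamma>0$ such that $\gamma_N-\gamma$ and each of its derivatives are $O(1/N)$ on bounded sets.
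\end{assumption}

Every motif game satisfies this when meeting rates depend only on types. Meeting rates may also depend smoothly on local densities, such as the share of common friends. The process $G_t$ is irreducible, so it has a unique stationary distribution $\pi_N$.

\subsection{Equilibria and stability}

Enlarge $z_{ij}$ so that it also determines the rate of link $ji$. Given the rest of the network, the state of the pair then moves with a $4\times4$ generator $\bA_N(z_{ij})$, whose limit is $\bA(z_{ij})$. I suppress the dependence on types.

If pairs are independent with laws $h=(h_{ij})$, write $t_H^{\bi}(h)$ for the expected density. The \emph{mean dynamics} are
\begin{equation}\label{eq:ode}
\dot h_{ij}=h_{ij}\bA_N(z_{ij}(h)).
\end{equation}

A \emph{block law} $\mu$ gives each pair a law $\mu_{ij}$ that depends only on $(\theta_i,\theta_j)$, with $\mu_{ji}(\bar s)=\mu_{ij}(s)$. It is an \emph{equilibrium} if $\mu_{ij}\bA(z_{ij}(\mu))=0$ for all pairs. Equilibria exist by Brouwer's theorem, and they have full support.

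Fix an equilibrium. For each pair of types, let $\phi=(\phi^1,\phi^2,\phi^3)$ be an orthonormal basis of the mean-zero functions in $L^2(\mu_{ij})$, and put $\xi_{ij}=\phi(s_{ij})$. The bases can be chosen so that $\xi_{ji}=\iota\xi_{ij}$, where $\iota$ exchanges the first two coordinates. Any law on $S$ can be written as $\mu_{ij}(1+\langle\eta_{ij},\phi\rangle)$, where $\eta_{ij}$ is its mean of $\phi$.

A pattern is \emph{centered} if all its labels are coordinates of $\phi$. I write $\zeta_H^{\bi}$ for its density. Every density is an affine combination of centered ones. I therefore take $z_{ij}$ to consist of centered densities with at least one edge, so that $z=0$ at the equilibrium. Define the $3\times3$ matrix $\sA$ by $\bA(0)\phi=\sA\phi$. Since the pair chain is irreducible with stationary law $\mu_{ij}$, the matrix $\sA+\sA^*$ is negative definite.

To describe perturbations, split $[0,1]$ into blocks of lengths $w_\theta$, and give each agent an interval of length $1/N$ in her block. Let $\cX$ be the Hilbert space of square-integrable kernels $\eta:[0,1]^2\to\R^3$ with $\eta(x',x)=\iota\eta(x,x')$. Centered densities of a bounded kernel are defined by placing the free vertices independently and uniformly in their blocks. The \emph{row means} at $x$ are the averages of $\eta(x,\cdot)$ over blocks. The \emph{block means} are the averages of $\eta$ over products of blocks.

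Let $\fA$ be the set of operators on $\cX$ whose value at $(x,x')$ is a linear function of $\eta(x,x')$, the row means at $x$ and $x'$, and the block means, with coefficients depending only on the two types. The linearization of the limiting mean dynamics at $\mu$ is $\dot\eta=\cB\eta$ for some $\cB\in\fA$. This is because only patterns with one edge contribute at first order.

The space splits orthogonally as $\cX=\cX_0\oplus\cX_1\oplus\cX_2$:
\begin{itemize}
\item $\cX_0$ consists of the kernels that are constant on products of blocks.
\item $\cX_1$ consists of the kernels $a(x,\theta(x'))+\iota a(x',\theta(x))$, where $a(\cdot,\theta')$ has mean zero on each block.
\item $\cX_2$ consists of the kernels with zero row means.
\end{itemize}
The elements of $\fA$ are the operators that act by a matrix on $\cX_0$, by a $3|\Theta|\times3|\Theta|$ matrix for each type on the vector $a(x,\cdot)$, and pointwise by type-dependent matrices on $\cX_2$. Thus $\fA$ is a finite-dimensional algebra that is closed under adjoints. On $\cX_2$ we have $\cB=\sA$.

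\begin{definition}
The equilibrium $\mu$ is \emph{stable} if every eigenvalue of $\cB$ has negative real part.
\end{definition}

This is a condition on finitely many matrices. It says that the network recovers from small shocks to aggregate link frequencies ($\cX_0$) and to the links of individual agents ($\cX_1$).

\subsection{Convergence within a phase}

Fix $K\ge4$, at least as large as the number of vertices of every pattern in Assumption \ref{A}.

\begin{definition}
The \emph{phase} $\cP_N(\delta)$ of $\mu$ is the set of networks with $|\zeta_H^{\bi}(g)|\le\delta$ for all $\bi$ and all centered patterns $H$ with at least one edge and at most $K$ vertices. I write $\bar\pi_N=\pi_N(\,\cdot\mid\cP_N(\delta))$.
\end{definition}

Let $P_t$ be the transition kernel. Throughout, $C$ and $c$ denote positive constants that do not depend on $N$, and $N$ is large.

\begin{proposition}\label{prop:mix}
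Let $\mu$ be stable and let $\delta>0$ be small enough. Then $\bar\pi_N(\cP_N(\delta/2))\ge1-Ce^{-cN}$. Moreover, for all $g\in\cP_N(\delta)$ and $t\le e^{cN}$,
\[
\|P_t(g,\cdot)-\bar\pi_N\|_{\TV}\le CN^3e^{-ct}+Ce^{-cN}.
\]
\end{proposition}

So $\bar\pi_N$ is the distribution that an observer sees in this phase, from times of order $\log N$ until exponentially long times.

\section{Large Dense Networks}

\subsection{The effective potential}

Let $W$ be a linear combination of densities of unrooted centered patterns. It can be evaluated on a network or on a kernel. For $\vartheta\in\cX_0$, define
\begin{equation}\label{eq:eff}
\Phi^{\rm eff}_N(g)=\sum_{i<j}\Big[\log\mu_{ij}(s_{ij})+\frac1N\langle\vartheta_{ij},\xi_{ij}\rangle\Big]+\frac{N^2}{2}W(g),
\qquad
\nu_N(g)\propto e^{\Phi^{\rm eff}_N(g)}\,\mathbf 1\{g\in\cP_N(\delta)\}.
\end{equation}
Suppose the patterns in $W$ have at most four vertices. Expanding their labels in link indicators shows that $\Phi^{\rm eff}_N$ is, up to a constant, the potential of a motif game whose motifs have at most four nodes. The values in that game are fixed up to corrections of order $1/N$.

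To choose $W$, I ask that $e^{\Phi_N^{\rm eff}}$ be stationary to leading order. For $y\in\R^3$, let $\chi(y)=y+O(|y|^2)$ be the mean of $\phi$ under the law proportional to $\mu_{ij}e^{\langle y,\phi\rangle}$. Put
\[
q(y,z)=\sum_{s,s'\in S}\mu_{ij}(s')\,e^{\langle y,\phi(s')-\phi(s)\rangle}\,\bA(z)(s',s)\,\phi(s).
\]
The leading-order stationarity equation is $\cR[W]=0$, where
\begin{equation}\label{eq:HJ}
\cR[W](\eta)=\int_{[0,1]^2}\Big\langle q\big(\nabla W(\eta),z(\eta)\big),\ \eta-\chi\big(\nabla W(\eta)\big)\Big\rangle
\end{equation}
and $\nabla W$ is the gradient in $\cX$. Each term in the Taylor expansion of \eqref{eq:HJ} is the density of an unrooted centered pattern. Its degree in $\eta$ is its number of edges.

\begin{lemma}\label{lem:W}
Let $\mu$ be stable. Let $\Sigma\in\fA$ be the positive definite solution of
\begin{equation}\label{eq:lyap}
\cB\Sigma+\Sigma\cB^*=\sA+\sA^*,
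\end{equation}
and put $\cB^\dagger=\Sigma\cB^*\Sigma^{-1}$. Define
\[
W_2(\eta)=\tfrac12\langle\eta,(I-\Sigma^{-1})\eta\rangle,\qquad
W_k(\eta)=\int_0^\infty E_k(e^{t\cB^\dagger}\eta)\,dt\quad(3\le k\le6),
\]
where $E_k$ is the part of degree $k$ in $\cR[W_2+\dots+W_{k-1}]$. Each $W_k$ is a combination of centered patterns with $k$ edges.

Let $W$ be obtained from $W_2+\dots+W_6$ by deleting the patterns with more than four vertices. Then for each $n\le4$, the terms with $n$ vertices in the expansion of $\cR[W]$ sum to zero on every network.
\end{lemma}

Each step is a finite linear system whose size does not depend on $N$.

\subsection{The stationary distribution}

\begin{theorem}\label{thm:main}
Suppose Assumption \ref{A} holds and $\mu$ is a stable equilibrium. Let $W$ be given by Lemma \ref{lem:W}. For every small enough $\delta>0$ there is a bounded sequence $\vartheta_N\in\cX_0$ such that the Gibbs measure \eqref{eq:eff}, with $\vartheta=\vartheta_N$, satisfies
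\[
\|\bar\pi_N-\nu_N\|_{\TV}\le C\,\frac{\log N}{\sqrt N}.
\]
The same bound holds for $\|P_t(g,\cdot)-\nu_N\|_{\TV}$ whenever $g\in\cP_N(\delta)$ and $C\log N\le t\le e^{cN}$.
\end{theorem}

The term $\vartheta_N$ adjusts the values of single links and reciprocated pairs by $O(1/N)$. It is defined by the linear equation \eqref{eq:theta} in the Appendix.

\begin{remark}
Within a stable phase, an ERGM with four-agent statistics is thus asymptotically correctly specified, whether or not the game has a potential. With one type, the likelihood depends on the network only through the counts of the 218 directed graphs on four nodes. No test based on one observation of the network can asymptotically tell $\bar\pi_N$ from $\nu_N$. The coefficients of the ERGM, however, need not be anybody's payoffs, as Section \ref{sec:ex} shows.
\end{remark}

\subsection{Phase transitions}

I now give conditions under which conditioning $\pi_N$ on the phase is unnecessary. In this subsection, meeting rates depend only on types. A motif game has \emph{complementarities} if $a_{m,r}\ge0$ for every motif with at least two links. For a potential game with logit shocks, define the entropy-adjusted potential of a block law by\footnote{With one type and no motif containing a reciprocated pair, maximizing $\Gamma$ reduces to the scalar problem in Proposition 4 of Betancourt (2025). Otherwise the pair version is needed. For instance, if only links and reciprocated pairs are valued, then pairs are independent under the Gibbs measure, and the density is analytic in the values.}
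\[
\Gamma(\mu)=\lim_{N\to\infty}\frac1{N^2}\Big[\beta\,\E_\mu\Phi_N+\sum_{i<j}\mathrm{Ent}(\mu_{ij})\Big].
\]
Here $\E_\mu$ treats pairs as independent and $\mathrm{Ent}$ is Shannon entropy.

\begin{proposition}\label{prop:global}
In each of the following cases, $\pi_N(\cP_N(\delta))=1-o(1/N)$ for all small $\delta$. Hence Theorem \ref{thm:main} holds with $\pi_N$ in place of $\bar\pi_N$.
\begin{enumerate}
\item[(a)] The game has complementarities, and its equilibrium $\mu$ is unique and stable.
\item[(b)] Shocks are logit, and the values $a$ are close enough to values $a^0$ on the same list of motifs with the following properties. The game $a^0$ is a potential game with complementarities, and its $\Gamma$ has a unique maximizer $\mu^0$, which is a stable equilibrium. Here $\mu=\mu(a)$ is a stable equilibrium that tends to $\mu^0$ as $a\to a^0$.
\end{enumerate}
\end{proposition}

In case (b) the game may have several stable equilibria. The perturbation may also have any sign, so the game need have neither a potential nor complementarities.

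This shows that phase transitions are robust, as Betancourt (2025) anticipated. Suppose the maximizer for a family of potential games $a^0(r)$ with complementarities jumps at $r^*$, and is unique and stable on either side. Take $r_-<r^*<r_+$, as close together as desired. All games near enough to $a^0(r_\pm)$ have limiting densities near those of $a^0(r_\pm)$. So the jump still takes place across a window of parameters that shrinks with the size of the perturbation. I do not claim that it remains an exact discontinuity.

\section{A Simple Model of Intermediation}\label{sec:ex}

\subsection{Technology and incentives}

There is one type, meetings occur at rate one, and shocks are logit. Each link is worth $a$ to its sender. Each chain $i\to j\to k$ pays $v_1/N$ to the buyer $i$ and $v_2/N$ to the intermediary $j$. Hence
\[
\Delta_{ij}(g)=a+\frac{v_1}N\sum_{k\ne i,j}\mathbf 1\{jk\in g\}+\frac{v_2}N\sum_{k\ne i,j}\mathbf 1\{ki\in g\}.
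\]
There is a potential only if $v_1=v_2$.

In equilibrium, links are independent with a probability $p$ that solves $p=F(a+(v_1+v_2)p)$. Take $\xi^1_{ij}=(\mathbf 1\{ij\in g\}-p)/\sqrt{p(1-p)}$, $\xi^2_{ij}=\xi^1_{ji}$ and $\xi^3_{ij}=\xi^1_{ij}\xi^1_{ji}$. Then $\sA=-\mathrm{diag}(1,1,2)$, and the third coordinate decouples in the linearization. Let $o_i$ and $n_i$ be the averages of $\xi^1_{ik}$ and $\xi^1_{ki}$ over $k$. These are the standardized out-degree and in-degree.

\subsection{Apparent incentives}

Suppose first that only the buyer gains, with $v_2=0$ and $0<\beta v_1<4$. The equilibrium is unique. With $\kappa=\beta v_1p(1-p)<1$, the operator $\cB$ acts on constant link perturbations as $\kappa-1$. On $\cX_1$ it acts as $(o,n)\mapsto(-o,\kappa o-n)$. So the equilibrium is stable and Proposition \ref{prop:global}(a) applies. Solving \eqref{eq:lyap} on $(o,n)$ gives
\[
\Sigma=\begin{pmatrix}1&\kappa/2\\ \kappa/2&1+\kappa^2/2\end{pmatrix}.
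\]
The two-edge, three-agent part of the effective potential is therefore
\[
\frac{\kappa N}{2(4+\kappa^2)}\sum_i\big(4\,o_in_i+\kappa\,n_i^2-\kappa\,o_i^2\big),
\]
where the products are expanded over distinct partners of $i$.

The first term reflects the chains. The second rewards linking to popular agents, and the third is a convex cost of outgoing links. Neither of these incentives exists in the game. They are the trace that irreversibility leaves in a cross-section.

Now suppose the buyer pays the intermediary a fee, so that $v_2=-v_1\ne0$, and let $a\neq0$. This game shows that four agents are needed in Theorem \ref{thm:main}.

\begin{proposition}\label{prop:sharp}
The fee game has a unique equilibrium, which is stable. Let $\delta$ be small. Let $\nu_N'$ be any sequence of Gibbs measures whose potentials are sums of terms involving at most three agents each. The terms may depend arbitrarily on $N$, and the measures may be conditioned on arbitrary events. Then $\liminf_N\|\bar\pi_N-\nu'_N\|_{\TV}>0$.
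\end{proposition}

For small fees, Proposition \ref{prop:global}(b) gives the same conclusion for $\pi_N$.

\section{Conclusion}

Equal valuation of structures is necessary for an exact potential, but a large network does not need it to have a tractable distribution. In every stable phase, the long-run network is asymptotically that of a potential game on structures with at most four agents, and that game can be computed from the primitives. This extends the strategic foundation of ERGMs well beyond potential games. It also warns against reading their coefficients as preferences.

Several questions remain. When a game far from any potential game has several stable phases, their relative weights depend on rare transitions that a local expansion cannot see. The theorem also does not cover critical equilibria, cycles of the mean dynamics, or phases in which agents of the same type behave differently. Sparse networks and forward-looking agents are likely to need other methods.

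\section*{References}
\begingroup\small\parindent=0pt\parskip=3pt

Bakry, D., and M. \'Emery (1985). Diffusions hypercontractives. \emph{S\'eminaire de Probabilit\'es XIX}.

Betancourt, J. M. (2025). The strength of local structures in decentralized network formation. arXiv:2510.10997.

Bhamidi, S., G. Bresler, and A. Sly (2011). Mixing time of exponential random graphs. \emph{Annals of Applied Probability} 21.

Blume, L. (1993). The statistical mechanics of strategic interaction. \emph{Games and Economic Behavior} 5.

Bodineau, T., and B. Dagallier (2022). Large deviations for out of equilibrium correlations in the symmetric simple exclusion process. arXiv:2212.11561.

Boudou, A.-S., P. Caputo, P. Dai Pra, and G. Posta (2006). Spectral gap estimates for interacting particle systems via a Bochner-type identity. \emph{Journal of Functional Analysis} 232.

Bresler, G., D. Nagaraj, and E. Nichani (2024). Metastable mixing of Markov chains: efficiently sampling low temperature exponential random graphs. \emph{Annals of Applied Probability} 34.

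Butts, C. (2009). Using potential games to parameterize ERG models. Working paper.

Chandrasekhar, A., and M. Jackson (2012). Tractable and consistent random graph models. arXiv:1210.7375.

Chatterjee, S., and P. Diaconis (2013). Estimating and understanding exponential random graph models. \emph{Annals of Statistics} 41.

Fang, X., S.-H. Liu, and X. Wang (2026). Mixing time of conditional two star exponential random graphs. arXiv:2609.14335.

Fortuin, C., P. Kasteleyn, and J. Ginibre (1971). Correlation inequalities on some partially ordered sets. \emph{Communications in Mathematical Physics} 22.

Freidlin, M., and A. Wentzell (2012). \emph{Random Perturbations of Dynamical Systems}, 3rd ed. Springer.

G\"obel, A., M. Jenssen, M. Michelen, M. Pappik, W. Perkins, and L. Schiller (2026). A simple proof of rapid mixing on random regular graphs beyond uniqueness. arXiv:2606.27545.

Graham, B. T., and G. Grimmett (2006). Influence and sharp-threshold theorems for monotonic measures. \emph{Annals of Probability} 34.

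Janson, S. (1994). Orthogonal decompositions and functional limit theorems for random graph statistics. \emph{Memoirs of the AMS} 111.

Jara, M., and O. Menezes (2018). Non-equilibrium fluctuations of interacting particle systems. arXiv:1810.09526.

Liu, H.-L., S.-H. Liu, and D. Lu (2026). Fluctuations of subgraph counts in exponential random graphs. arXiv:2610.28078.

Mele, A. (2017). A structural model of dense network formation. \emph{Econometrica} 85.

Mukherjee, S., and Y. Xu (2023). Statistics of the two star ERGM. \emph{Bernoulli} 29.

O'Donnell, R. (2014). \emph{Analysis of Boolean Functions}. Cambridge University Press.

Reinert, G., and N. Ross (2019). Approximating stationary distributions of fast mixing Glauber dynamics, with applications to exponential random graphs. \emph{Annals of Applied Probability} 29.

Snijders, T. (2001). The statistical evaluation of social network dynamics. \emph{Sociological Methodology} 31.

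Winstein, V. (2026). Wasserstein distances between ERGMs and Erd\H{o}s--R\'enyi models. arXiv:2601.14170.

Yau, H.-T. (1991). Relative entropy and hydrodynamics of Ginzburg--Landau models. \emph{Letters in Mathematical Physics} 22.

Young, H. P. (1993). The evolution of conventions. \emph{Econometrica} 61.

\endgroup

\appendix
\numberwithin{equation}{section}
\section{Proofs}

I drop the subscript $N$ from $\cP_N$, $\pi_N$, $\bar\pi_N$ and $\nu_N$. A quantity is \emph{negligible} if it is $O(e^{-cN})$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. The letters $e,f$ denote unordered pairs of agents, oriented by $i<j$, and $L$ is the generator. For $e\ne f$, put $\omega_{ef}=1/N$ if the pairs share an agent and $\omega_{ef}=1/N^2$ otherwise.

Constants can be chosen uniformly over small perturbations of $\gamma$ and $\mu$. The size of the $O(1/N)$ term in Assumption \ref{A} does not affect how small $\delta$ must be.

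Two elementary facts are used repeatedly.
\begin{enumerate}
\item[(D1)] Changing one pair moves a density by $O(1/N)$ if the pair contains a root, and by $O(1/N^2)$ otherwise. By McDiarmid's inequality, if pairs are independent, then each density is w.o.p.\ within any fixed distance of its mean.
\item[(D2)] If two networks differ in at most $\eps N$ pairs at each agent, their densities differ by $O(\eps)$. Also, $t_H^{\bi}(h)$ is Lipschitz in $h$ for the supremum norm.
\end{enumerate}

\subsection{Proof of Proposition \ref{prop:mix}}

\begin{lemma}\label{lem:track}
Fix $T,\eps>0$ and finitely many patterns. Let $G_t$ and the solution $h(t)$ of \eqref{eq:ode} start from the same network. Then w.o.p., uniformly in that network, $|t_H^{\bi}(G_t)-t_H^{\bi}(h(t))|\le\eps$ for all these $H$, all $\bi$ and all $t\le T$.
\end{lemma}

\begin{proof}
Include the patterns of Assumption \ref{A} in the list. Let $Y_t$ start from the same network and have independent pairs, with generators $\bA_N(z_e(h(t)))$. Its pair laws are $h(t)$.

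Fix $\eps'>0$. By (D1), the densities of $Y_t$ are w.o.p.\ close to those of $h(t)$ on any fixed finite grid of times. Between grid points at distance $\tau$, w.o.p.\ at most $C\tau N$ pairs change at each agent. By (D2), the densities are thus w.o.p.\ within $\eps'$ on all of $[0,T]$.

Couple $G$ and $Y$ by thinning common Poisson clocks. Let $ND_t^i$ count the pairs at $i$ that have ever disagreed by time $t$, and put $D_t=\max_iD^i_t$. A pair $e$ that agrees starts to disagree at rate at most $C|z_e(G_t)-z_e(h(t))|$. On the event above, this is at most $C(D_t+\eps')$.

Each $ND^i_t$ is a counting process with intensity at most $CN$. By the exponential martingale inequality, it stays w.o.p.\ within $\eps'N$ of its compensator. Hence $D_t\le\eps'+C\int_0^t(D_r+\eps')\,dr$. Gronwall's inequality gives $D_T\le C\eps'$, and (D2) finishes the proof.
\end{proof}

\begin{lemma}\label{lem:trap}
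For each $\eps>0$ there is $\delta_0>0$ with the following property. For each $\delta\le\delta_0$ there is $T_0$ such that, from any $g\in\cP(\delta)$, w.o.p.\ $G_t\in\cP(\eps)$ for all $t\le e^{cN}$ and $G_t\in\cP(\delta/2)$ for all $T_0\le t\le e^{cN}$.
\end{lemma}

\begin{proof}
Let $\eta_{ij}(t)$ be the mean of $\phi$ under $h_{ij}(t)$. View $\eta$ as a step kernel, and fill the diagonal squares with auxiliary entries solving $\dot\eta_{ii}=(\cB\eta)_{ii}$. Then
\[
\dot\eta=\cB\eta+O(\|\eta\|_\infty^2+1/N)
\]
in supremum norm. Since $\fA$ is finite-dimensional, stability gives $\|e^{t\cB}\|\le Ce^{-ct}$ on $L^\infty$. By variation of constants there is $r_0>0$ such that
\begin{equation}\label{eq:local}
\|\eta(t_1)\|_\infty\le r\le r_0\quad\Longrightarrow\quad\|\eta(t)\|_\infty\le Cre^{-c(t-t_1)}+C/N\quad\text{for }t\ge t_1.
\end{equation}
Here the auxiliary entries are started from zero at time $t_1$.

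Start from $g\in\cP(\delta)$ and put $\eta^0_e(t)=e^{t\sA}\xi_e(g)$. The centered densities of $\eta^0(t)$ are bounded linear combinations of those of $g$, so they are $O(\delta)$. Thus $|z_e(h(t))|\le C\delta+C\|\eta-\eta^0\|_\infty$. Gronwall's inequality gives $\|\eta(t)-\eta^0(t)\|_\infty\le Ce^{Ct}(\delta+1/N)$.

Choose $r\le r_0$ small compared with $\eps$. Next choose $t_1$ with $\|\eta^0(t_1)\|_\infty\le r/2$, and then $\delta_0\le\eps$ with $Ce^{Ct_1}\delta_0<r/2$. By \eqref{eq:local}, the centered densities of $h(t)$ are at most $\eps/2$ at all times, and at most $\delta/4$ after some time $T_0$. Apply Lemma \ref{lem:track} on $[0,2T_0]$, restart at times $T_0,2T_0,\dots$, and take a union bound.
\end{proof}

For a function $u$ on networks, define
\[
\nabla_eu(g)=\sum_s\mu_e(s)\phi(s)\,u(g^{e,s}),
\]
where $g^{e,s}$ is $g$ with pair $e$ set to $s$. This does not depend on $s_e$, and
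\begin{equation}\label{eq:affine}
u(g^{e,s})-u(g)=\langle\nabla_eu,\phi(s)-\xi_e\rangle.
\end{equation}
I identify an array $v=(v_e)$ with a step kernel that vanishes on the diagonal squares. In this subsection the inner product is rescaled so that $|v|^2=\sum_e|v_e|^2$.

Let $b_f(g)=(\bA_N(z_f)\phi)(s_f)$ be the drift of $\xi_f$. Then $Lu=\sum_f\langle b_f,\nabla_fu\rangle$. Define the operator $J=J(g)$ by
\[
(Jv)_e=\sum_f\nabla_e\langle b_f,v_f\rangle,
\]
with $v$ held fixed.

\begin{lemma}\label{lem:jac}
There are $\eps>0$ and a positive definite $Q\in\fA$ such that $2\langle v,QJ(g)v\rangle\le-\frac12|v|^2$ for all arrays $v$ and all $g\in\cP(\eps)$.
\end{lemma}

\begin{proof}
Call an operator \emph{small} if its norm is $O(\sqrt\eps)$ for large $N$. By Schur's test, a matrix with off-diagonal entries $O(\eps\omega_{ef})$ is small.

Consider the $N\times N$ matrix $\xi^\alpha=(\xi^\alpha_{ij})$, with zero diagonal. The off-diagonal entries of $\xi^\alpha(\xi^\alpha)^*$ are at most $\eps N$ in absolute value, because they are sums of centered two-edge densities with total weight at most $N$. Its diagonal entries are $O(N)$. Hence
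\begin{equation}\label{eq:op}
\|\xi^\alpha\|_{\rm op}\le C\sqrt\eps\,N.
\end{equation}

\emph{Step 1: reduction to one-edge patterns.} The terms of $J$ with $f=e$ give $\sA^*$ plus a small operator. For $f\ne e$,
\[
\nabla_eb_f=\sum_H(\partial_H\bA(0)\phi)(s_f)\otimes\nabla_e\zeta_H^f+O(\eps\omega_{ef}),
\]
where $\partial_H$ is the derivative in the coordinate of $z$ that corresponds to $H$.

The gradient $\nabla_e\zeta^f_H$ is a sum over the ways to map an edge of $H$ onto $e$. Each term is a product of three factors: a coefficient of order $\omega_{ef}$, the labels of the other edges lying within $e\cup f$, and a centered density rooted at $e\cup f$. If a free vertex remains, the last factor is $O(\eps)$, and the contribution is small.

Suppose no free vertex remains but $H$ has another edge. If $f=\{i,j\}$ and $e=\{i,k\}$, that edge lands on $\{j,k\}$. The resulting bilinear form is a finite sum of expressions
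\[
N^{-1}\sum_i\sum_{j,k}v'_{ik}\,\xi^\alpha_{jk}\,v''_{ij},
\]
where $v'$ and $v''$ are entrywise bounded by multiples of the two arguments. This is small by \eqref{eq:op} and Cauchy--Schwarz.

If $f=\{i,j\}$ and $e=\{k,l\}$ are disjoint, the coefficient is $O(N^{-2})$, and some factor, say $\xi^\alpha_{ik}$, is present. Fix $j$ and $l$, and absorb the other factors into the two arguments. Apply \eqref{eq:op} to the sum over $i,k$, and then Cauchy--Schwarz to the sum over $j,l$. This contribution is also small.

\emph{Step 2: the one-edge patterns.} Their densities are row means and block means. Excluding the roots from these means, or discarding their output on the diagonal squares, changes the operator by $O(N^{-1/2})$.

Split $(\partial_H\bA(0)\phi)(s_f)$ into its $\mu_f$-mean and a linear function of $\xi_f$. The means, together with $\sA$, make up $\cB$. Therefore
\[
J=\cB^*+\cE^*+\text{small},
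\]
where $(\cE\eta)_{ij}$ is a sum of terms of the form $\xi^\alpha_{ij}$ times a row or block mean of $\eta$, with type-dependent coefficients.

Let $\Pi$ be the projection onto $\cX_0\oplus\cX_1$, and let $\Pi^\perp=I-\Pi$. Then $\|\cE\|\le C$ and $\cE=\cE\Pi$. Moreover, $\Pi\cE$ is small. To see this, test $\cE\eta$ against an element of the range of $\Pi$. This gives sums over products of blocks of the forms $\sum_{i,j}\xi^\alpha_{ij}a_ia'_j$ and $\sum_{i,j}\xi^\alpha_{ij}a_ia'_i$. The first is controlled by \eqref{eq:op}. The second is controlled because the row means of $\xi$ are $O(\eps)$.

\emph{Step 3: the quadratic form.} Let $Q_0=\int_0^\infty e^{t\cB}e^{t\cB^*}dt$, so that $Q_0\cB^*+\cB Q_0=-I$. Put $Q=Q_0\Pi+\Lambda Q_0\Pi^\perp$. Since $\cE^*=\Pi\cE^*$ and $\cE^*\Pi$ is small,
\[
2\langle v,QJv\rangle\le-|\Pi v|^2-\Lambda|\Pi^\perp v|^2+C|\Pi v||\Pi^\perp v|+C_\Lambda\sqrt\eps\,|v|^2.
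\]
The constant $C$ does not depend on $\Lambda$. Choose $\Lambda$ large, and then $\eps$ small.
\end{proof}

From now on $\eps$ is as in Lemma \ref{lem:jac}, and $2\delta\le\delta_0(\eps)$.

\begin{lemma}\label{lem:grad}
For all $u$, all $g\in\cP(2\delta)$ and all $t\le e^{cN}$,
\[
|\nabla P_tu|^2(g)\le Ce^{-ct}P_t(|\nabla u|^2)(g)+Ce^{-cN}\|u\|_\infty^2.
\]
\end{lemma}

\begin{proof}
For a directed link $\ell$, let $\gamma_\ell(g)$ be its rate, and let $d_\ell u$ be the change in $u$ when $\ell$ is switched. Thus $Lu=\sum_\ell\gamma_\ell\,d_\ell u$. If $\ell$ belongs to a pair $f\ne e$, changing $s_e$ moves $\gamma_\ell$ by $O(\omega_{ef})$. By \eqref{eq:affine},
\[
\nabla_e(\gamma_\ell\,d_\ell u)=\gamma_\ell\,d_\ell\nabla_eu+(\nabla_e\gamma_\ell)\,d_\ell u+O\big(\omega_{ef}|d_\ell\nabla_eu|\big).
\]
The two links of $e$ contribute exactly the term $f=e$ of $(J\nabla u)_e$.

Put $\mathcal S^2=\sum_\ell|d_\ell\nabla u|^2$. Since $\sum_f\omega_{ef}^2\le C/N$, summing over $\ell$ gives
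\[
\nabla Lu=L\nabla u+J\nabla u+\mathrm{err},\qquad|\mathrm{err}|\le CN^{-1/2}\mathcal S.
\]

Let $u_t=P_tu$ and $\mathcal Q_t=\langle\nabla u_t,Q\nabla u_t\rangle$, which is comparable to $|\nabla u_t|^2$. The rates are bounded below. So on $\cP(\eps)$, with $\mathcal S$ now computed from $u_t$,
\begin{align*}
(\partial_t-L)\mathcal Q_t&=2\langle J\nabla u_t+\mathrm{err},Q\nabla u_t\rangle-\sum_\ell\gamma_\ell\langle d_\ell\nabla u_t,Q\,d_\ell\nabla u_t\rangle\\
&\le-\tfrac12|\nabla u_t|^2+CN^{-1/2}|\nabla u_t|\,\mathcal S-c\mathcal S^2\le-c_1\mathcal Q_t
\end{align*}
for some $c_1>0$. On every network, $|(\partial_t-L)\mathcal Q_t|+\mathcal Q_t\le CN^4\|u\|_\infty^2$. Hence
\[
\frac{d}{dr}\Big[e^{-c_1r}P_r\mathcal Q_{t-r}(g)\Big]\ge-CN^4e^{-c_1r}\,\|u\|_\infty^2\,P_r(g,\cP(\eps)^c).
\]
Integrate over $[0,t]$ and use Lemma \ref{lem:trap}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mix}]
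Stationarity gives $\pi\ge\pi(\cP(\delta))\,\bar\pi P_t$. So $\bar\pi\ge\bar\pi P_t$ on $\cP(\delta)$, and
\[
\|\bar\pi P_t-\bar\pi\|_{\TV}=\bar\pi P_t(\cP(\delta)^c).
\]
By Lemma \ref{lem:trap}, this is negligible for $T_0\le t\le e^{cN}$. Comparing with time $t+T_0$ extends this to smaller $t$:
\begin{equation}\label{eq:almost}
\|\bar\pi P_t-\bar\pi\|_{\TV}\le Ce^{-cN}\qquad\text{for all }t\le e^{cN}.
\end{equation}
Taking $t=T_0$ and using Lemma \ref{lem:trap} again proves the first claim.

Next, any two networks in $\cP(\delta)$ are joined within $\cP(2\delta)$ by at most $N^2$ changes of a single pair. To see this, draw a network $Y$ with independent pairs of law $\mu$. Replace each pair of $g\in\cP(\delta)$ by that of $Y$ at an independent uniform time in $[0,1]$. At time $r$, a centered density with $k$ edges has mean $(1-r)^k\zeta_H^{\bi}(g)$. As in Lemma \ref{lem:track}, (D1) and (D2) show that w.o.p.\ the whole path lies in $\cP(2\delta)$. Use the same $Y$ for both networks.

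If $\|u\|_\infty\le1$, then $|\nabla u|\le CN$. By Lemma \ref{lem:grad} and \eqref{eq:affine}, the oscillation of $P_tu$ on $\cP(\delta)$ is at most $CN^3e^{-ct}+Ce^{-cN}$. Together with \eqref{eq:almost}, this proves the second claim.
\end{proof}

The same estimates give a moment inequality.

\begin{lemma}\label{lem:poinc}
Let $p\ge2$ be a power of two, and let $\|u\|_\infty$ be at most a fixed power of $N$. Then, under $\bar\pi$,
\[
\|u-\E u\|_p\le C\big\||\nabla u|\big\|_p+Ce^{-cN}.
\]
\end{lemma}

\begin{proof}
For any function $u'$ we have $L(u'^2)-2u'Lu'\le C|\nabla u'|^2$. Differentiating $\bar\pi P_r[(P_{N-r}u)^2]$ in $r$ therefore gives
\[
\bar\pi P_N(u^2)-\bar\pi\big[(P_Nu)^2\big]\le C\int_0^N\bar\pi P_r\big(|\nabla P_{N-r}u|^2\big)\,dr.
\]
By Proposition \ref{prop:mix}, the left side is $\Var(u)$ up to a negligible error. By \eqref{eq:almost} and Lemma \ref{lem:grad}, the right side is at most $C\,\E|\nabla u|^2$ up to a negligible error. This is the case $p=2$.

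Now let $\E u=0$. By \eqref{eq:affine}, $|\nabla(u^p)|\le C|\nabla u|(|u|+|\nabla u|)^{p-1}$. Apply the case $p=2$ to $u^p$ and use H\"older's inequality:
\[
\|u\|_{2p}^{2p}\le\|u\|_p^{2p}+C\big\||\nabla u|\big\|_{2p}^2\Big(\|u\|_{2p}+\big\||\nabla u|\big\|_{2p}\Big)^{2p-2}+Ce^{-cN}.
\]
Young's inequality and induction on $p$ complete the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lem:W}}

The first step passes from identities between kernels to identities between networks.

\begin{lemma}\label{lem:count}
Suppose a finite sum $\sum_Hc_H\zeta_H$ of unrooted centered densities vanishes on all bounded kernels. Then for each $n$, the sum $\sum_{n_H=n}c_H\zeta_H$ vanishes on every network.
\end{lemma}

\begin{proof}
Given $g$, assign to each agent $i$ an interval that takes up a small fraction $\alpha_i$ of her block, with the intervals disjoint. Let $\eta=\xi_{ij}(g)$ on the product of the intervals of $i\neq j$, and let $\eta=0$ elsewhere. Since patterns have no isolated vertices, $\zeta_H(\eta)$ is a homogeneous polynomial of degree $n_H$ in the $\alpha_i$.

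For a set $I$ of agents, the coefficient of $\prod_{i\in I}\alpha_i$ is the sum of the products of labels over type-preserving bijections from $H$ onto $I$. In the given combination, all these coefficients vanish. Finally, $\sum_{n_H=n}c_H\zeta_H(g)$ is a weighted sum of these coefficients over $|I|=n$, with weights that depend only on the types in $I$.
\end{proof}

The solution of \eqref{eq:lyap} is
\[
\Sigma=-\int_0^\infty e^{t\cB}(\sA+\sA^*)e^{t\cB^*}dt.
\]
It belongs to $\fA$, is positive definite, and equals $I$ on $\cX_2$. So $\cW=I-\Sigma^{-1}$ involves only row and block means. Hence $W_2$ is a combination of patterns with two edges.

Since $\mu_{ij}\bA(0)=0$, we have $q(0,0)=0$ and $\partial_yq(0,0)=\sA$. The part of $q(0,z(\eta))$ that is linear in $\eta$ is $(\cB-\sA)\eta$. With $\nabla W_2=\cW\eta$, the linear parts of the two factors in \eqref{eq:HJ} are
\[
(\cB-\sA\Sigma^{-1})\eta\qquad\text{and}\qquad\Sigma^{-1}\eta.
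\]
Put $\eta=\Sigma\psi$. The part of degree two in \eqref{eq:HJ} is then $\langle(\cB\Sigma-\sA)\psi,\psi\rangle$, which vanishes by \eqref{eq:lyap}.

Adding $W_k$, for $k\ge3$, does not change degrees below $k$. In degree $k$ it adds
\begin{equation}\label{eq:lin}
\langle\sA\nabla W_k,\Sigma^{-1}\eta\rangle-\langle(\cB-\sA\Sigma^{-1})\eta,\nabla W_k\rangle=\langle\nabla W_k,\cB^\dagger\eta\rangle,
\end{equation}
again by \eqref{eq:lyap}.

Substituting an element of $\fA$ into a pattern replaces each edge by a combination of an edge in the same place, an edge to a new vertex, and an edge between two new vertices. So the finite-dimensional space spanned by patterns with $k$ edges is invariant under such substitutions. The operator $\cB^\dagger$ is similar to $\cB^*$, so the integral defining $W_k$ converges in this space. Differentiating along the flow $e^{t\cB^\dagger}$ shows that \eqref{eq:lin} equals $-E_k$.

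Thus $\cR[W_2+\dots+W_6]$ vanishes through degree six. A pattern with at most four vertices has at most six edges. By Lemma \ref{lem:count}, the terms with $n\le4$ vertices therefore sum to zero on every network.

It remains to check that deleting a pattern $H$ with $n_H\ge5$ does not affect those terms. Every term in the expansion of \eqref{eq:HJ} is the integral of a product of at least two factors, each with at least one edge. A factor that comes from $\nabla\zeta_H$ has $n_H-2$ free vertices. An edge of any other factor has two endpoints that are distinct from these. So the resulting pattern has at least $n_H$ vertices. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Put $y_e=\nabla_e\big(\tfrac{N^2}2W\big)+\vartheta_e/N$. Under the unconditioned Gibbs measure, the law of $s_e$ given the other pairs is proportional to $\mu_ee^{\langle y_e,\phi\rangle}$. The first term of $y_e$ is a combination of centered densities rooted at $e$. Its coefficients agree with those of $\nabla W$ up to $O(1/N)$.

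\begin{lemma}\label{lem:moments}
Let $W$ be any combination of unrooted centered patterns with three or four vertices, whose two-edge part is $\frac12\langle\eta,\cW\eta\rangle$ with $I-\cW$ positive definite. Let $\delta$ be small, and let $\vartheta$ range over a bounded set. Then $\nu$ satisfies the conclusion of Lemma \ref{lem:poinc}, and $\nu(\cP(\delta/2)^c)$ is negligible. Moreover, under $\nu$, every centered density $\zeta$ with $n\ge1$ free vertices satisfies, for each fixed $p$,
\[
|\E\zeta|\le C/N,\qquad\|\zeta-\E\zeta\|_p\le CN^{-\min(n,3)/2}.
\]
\end{lemma}

\begin{proof}
Consider logit dynamics for the potential $\Phi^{\rm eff}_N$, with $\beta=1$ and unit meeting rates. They satisfy Assumption \ref{A}, and $\mu$ is an equilibrium. For a given field $y$, the pair chain is reversible and its stationary mean of $\phi$ is $\chi(y)$. So the linearization is $\sA'(I-\cW)$, with $\sA'$ self-adjoint and negative definite. This operator is similar to a negative definite one, so $\mu$ is stable. The conditional stationary law of these dynamics is $\nu$. Proposition \ref{prop:mix} and Lemma \ref{lem:poinc} give the first two claims.

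By (D1), $|\nabla\zeta|\le CN^{-1/2}$. Hence $\|\zeta-\E\zeta\|_p\le CN^{-1/2}$ for every $\zeta$.

\emph{Means.} By symmetry among agents of the same type, $\E\zeta_H^{\bi}$ equals the expectation $m_H$ of the product of labels over one fixed copy of $H$. Let $M$ be the largest $|m_H|$ over patterns with at least one edge and at most four vertices. Then $M\le\delta$, and
\[
\|y_e\|_2\le C_1M+CN^{-1/2}.
\]
The constants $C_1,C_2,C_3$ here and below do not depend on $\delta$. Off an event of negligible probability, the conditional mean of $\xi_e$ given the other pairs is $\chi(y_e)$.

Suppose $H$ has two edges, which land on $e$ and $f$. Replace $\xi_e$ by $\chi(y_e)$. Changing $s_f$ moves $y_e$ by $O(1/N)$. So, at a cost of $O(1/N)$, we may then replace $\xi_f$ by $\chi(y_f)$. This gives
\begin{equation}\label{eq:boot}
|m_H|\le C_2M^2+C/N.
\end{equation}
For single edges, let $m=(\E\xi_e)_e\in\cX_0$. From $\E\xi_e=\E\chi(y_e)$, up to a negligible error, and from \eqref{eq:boot}, we get
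\[
|m-\cW m|\le C_3M^2+C/N.
\]
Since $I-\cW$ is invertible, $M\le C'M^2+C/N$ with $C'$ independent of $\delta$. For $\delta\le1/(2C')$ this gives $M\le C/N$. By \eqref{eq:boot}, $|m_H|\le C/N$ for every pattern with at least one edge.

\emph{Fluctuations.} If $e$ contains exactly one root, $\nabla_e\zeta$ is $O(1/N)$ times a sum of bounded multiples of centered densities with $n-1$ free vertices. There are $O(N)$ such pairs. If $e$ contains no root, it is $O(1/N^2)$ times such a sum with $n-2$ free vertices. If $e$ joins two roots, $\nabla_e\zeta=0$.

Let $B_k$ bound the $L^p$ norms of the densities with $k$ free vertices that appear, with $B_0=1$. Lemma \ref{lem:poinc} and Minkowski's inequality give
\[
\|\zeta-\E\zeta\|_p\le C\big(N^{-1/2}B_{n-1}+N^{-1}B_{n-2}\big)+Ce^{-cN}.
\]
We already know $B_k\le CN^{-1/2}$ for $k\ge1$. This gives the bound $C/N$ for all $n\ge2$, and so $B_k\le C/N$ for $k\ge2$. One more application gives $CN^{-3/2}$ for $n\ge3$.
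\end{proof}

Now let $W$ be as in Lemma \ref{lem:W}. Define $R=e^{-\Phi^{\rm eff}_N}\,(e^{\Phi^{\rm eff}_N}L)$, where $L$ is the generator of the original process, acting on measures. The contribution of pair $e$ to $R$ is $r_e(s_e)$, where
\[
r_e(s)=\sum_{s'}\frac{\mu_e(s')}{\mu_e(s)}\,e^{\langle y_e,\phi(s')-\phi(s)\rangle}\,\bA_N(z_e)(s',s).
\]
The coefficient of $\phi$ in $r_e$ is $q_N(y_e,z_e)$, where $q_N$ is $q$ with $\bA_N$ in place of $\bA$. Also, $r_e$ has mean zero under $\mu_ee^{\langle y_e,\phi\rangle}$, because the rows of $\bA_N$ sum to zero. Therefore
\begin{equation}\label{eq:R}
R=\sum_e\big\langle q_N(y_e,z_e),\ \xi_e-\chi(y_e)\big\rangle.
\end{equation}

\begin{lemma}\label{lem:res}
There is a bounded sequence $\vartheta_N$ for which $\Var_\nu(R)\le C/N$.
\end{lemma}

\begin{proof}
Let $\vartheta$ range over a bounded set. Expand each summand of \eqref{eq:R} to order four in $(y_e-\vartheta_e/N,z_e)$. By Lemma \ref{lem:moments}, the total remainder has $L^2$ norm at most $CN^2N^{-5/2}=CN^{-1/2}$.

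A product of densities rooted at $e$ is an average over independent injections. With probability $1-O(1/N)$, their free vertices have disjoint images. This case gives the density of the patterns glued at their roots. Each possible overlap gives the density of a merged pattern, with weight $O(1/N)$. Products of labels on a common edge can be expanded again in $1$ and $\phi$.

Summing over $e$ removes the roots, and we obtain
\begin{equation}\label{eq:expand}
R=\frac{N^2}2\sum_H\Big(c_H+\frac{d_H^N+\ell_H(\vartheta)}N+O(N^{-2})\Big)\zeta_H+O_{L^2}(N^{-1/2}).
\end{equation}
The sum runs over a fixed finite set of unrooted centered patterns, and all coefficients are deterministic. The $d_H^N$ are bounded and do not depend on $\vartheta$. The $\ell_H$ are linear. The $c_H$ are the coefficients in the corresponding expansion of $\cR[W]$. Every factor from $y$ or $z$ brings a free vertex, so stopping at order four loses no term of $\cR[W]$ with at most four vertices.

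I now go through the terms of \eqref{eq:expand}. The constant term has no variance. By Lemma \ref{lem:W}, the terms $c_H\zeta_H$ with $n_H\le4$ cancel. The $O(1/N)$ corrections with $n_H\ge3$ have standard deviation at most $CN\cdot N^{-3/2}$, by Lemma \ref{lem:moments}. Two groups of terms remain.

\emph{Patterns with one edge.} The computation \eqref{eq:lin}, with $\vartheta$ in place of $\nabla W_k$, shows that the one-edge part of $\sum_H\ell_H(\vartheta)\zeta_H$ is $\langle\vartheta,\cB^\dagger\eta\rangle$. So this group equals
\[
\sum_e\Big\langle\frac{\big(d^N+(\cB^\dagger)^*\vartheta\big)_e}{N}+O(N^{-2}),\ \xi_e\Big\rangle,
\]
for a bounded $d^N\in\cX_0$ that does not depend on $\vartheta$.

\emph{Patterns with at least five vertices.} Let $T=\frac{N^2}2\sum_{n_H\ge5}c_H\zeta_H$. Then $\nabla_eT$ is a combination, with bounded coefficients, of centered densities with at least three free vertices. Let $\tau(\vartheta)\in\cX_0$ be its mean under $\nu$. Lemma \ref{lem:moments} gives
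\[
\tau(\vartheta)=O(1/N),\qquad\|\nabla_eT-\tau_e(\vartheta)\|_2\le CN^{-3/2}.
\]
By Lemma \ref{lem:poinc}, $T-\sum_e\langle\tau_e(\vartheta),\xi_e\rangle$ has variance at most $CN^2N^{-3}=C/N$.

The derivative of $\tau_e$ in a direction $\psi\in\cX_0$ is the covariance of $\nabla_eT$ with $N^{-1}\sum_f\langle\psi_f,\xi_f\rangle$. The latter has bounded variance. So $\tau(\vartheta)=\tau(0)+O(N^{-3/2})$.

Since $(\cB^\dagger)^*$ is invertible on $\cX_0$, we can define $\vartheta_N$ by
\begin{equation}\label{eq:theta}
(\cB^\dagger)^*\vartheta_N=-d^N-N\tau(0).
\end{equation}
This sequence is bounded. With this choice, the two groups add up to a term of variance $O(1/N)$ plus $\sum_e\langle\psi_e,\xi_e\rangle$, with $\psi=O(N^{-3/2})$. By Lemma \ref{lem:poinc}, the last sum also has variance $O(1/N)$.
\end{proof}

We can now finish the proof. The signed measures $\nu L$ and $R\nu$ differ only through transitions across the boundary of $\cP(\delta)$. The ratio of Gibbs weights of neighboring networks is bounded, so
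\[
\|\nu L-R\nu\|_1\le CN^2\nu(\cP(\delta/2)^c),
\]
which is negligible. The measure $\nu L$ has total mass zero, so $\E_\nu R$ is negligible as well. Lemma \ref{lem:res} then gives $\|\nu L\|_1\le CN^{-1/2}$. Consequently
\[
\|\nu P_t-\nu\|_1=\Big\|\int_0^t\nu LP_r\,dr\Big\|_1\le CtN^{-1/2}.
\]

Take $t=C\log N$ with $C$ large. Since $\nu$ is supported on $\cP(\delta)$, Proposition \ref{prop:mix} gives $\|\nu P_t-\bar\pi\|_{\TV}\le1/N$. This proves the first claim. The second follows from the first and Proposition \ref{prop:mix}. \qed

\subsection{Proof of Proposition \ref{prop:global}}

Call a density \emph{increasing} if its labels are products of link indicators. Every centered density is an affine combination of increasing ones. So a network is in the phase whenever its increasing densities with at most $K$ vertices are close enough to their values at $\mu$.

It suffices to treat one small $\delta$. Repeated use of Lemma \ref{lem:trap} and stationarity then covers all smaller ones.

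\emph{Case (a).} With complementarities, $\Delta_{ij}$ is increasing in $g$. Using common meetings and shocks, every trajectory lies between those started from the empty and complete networks.

The law of the lower process is stochastically increasing in time. By Lemma \ref{lem:track}, the limiting mean dynamics from the empty network, which are block laws, are also increasing. They therefore converge to an equilibrium, which must be $\mu$. The same holds from above.

Lemma \ref{lem:track} now gives a time $T$ at which the increasing densities of both extreme processes are w.o.p.\ close to their values at $\mu$. So $G_T\in\cP(\delta)$ w.o.p.\ from every initial network. Start from $\pi$ to conclude.

\emph{Case (b).} The implicit function theorem gives the equilibrium $\mu(a)$, and stability is an open condition. The admissible $\delta$ can be chosen uniformly for $a$ near $a^0$.

Let $\pi^\sigma$ be the Gibbs measure of the game $a^0$ with an extra subsidy $\sigma$ per link, and let $\Gamma_\sigma$ be its entropy-adjusted potential. The potential is supermodular. So increasing functions are positively correlated under $\pi^\sigma$ (Fortuin, Kasteleyn and Ginibre, 1971). In particular, the mean of an increasing density is nondecreasing in $\sigma$. It does not depend on the choice of roots.

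Given any sequence of values of $N$, use Helly's theorem to pass to a subsequence along which these means converge for every $\sigma$. Let $\sigma$ be a continuity point of all the limits. This excludes only countably many values.

\emph{Step 1: concentration.} Let $t$ be an increasing density with limiting mean $\bar t$ at $\sigma$. Fix $\eps>0$ and put $A=\{t>\bar t+2\eps\}$. There is $\sigma'>\sigma$ such that $\E t\le\bar t+\eps$ for all subsidies $r\in[\sigma,\sigma']$ and all large $N$.

By (D1), the function $C|g|/N-t$ is increasing, so it is positively correlated with $A$. If $A$ is nonempty, then for such $r$,
\[
\frac{d}{dr}\log\pi^r(A)=\beta\big(\E[\,|g|\mid A]-\E|g|\big)\ge\frac{\beta N}{C}\big(\E[t\mid A]-\E t\big)\ge\frac{\beta\eps N}{C}.
\]
Integrating over $[\sigma,\sigma']$ shows that $\pi^\sigma(A)$ is negligible. The lower tail is symmetric. So all increasing densities are w.o.p.\ close to their limiting means, uniformly in the roots.

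\emph{Step 2: identifying the limit.} By Step 1, the conditional law of a pair given the others converges in probability to a constant block law $\mu_\sigma$. Any fixed set of pairs is therefore asymptotically independent, and the limiting means are the densities of $\mu_\sigma$.

Let $Z$ be the normalizing constant of $\pi^\sigma$. Subadditivity of entropy gives $\log Z\le N^2\Gamma_\sigma(\mu_\sigma)+o(N^2)$. The Gibbs variational principle gives $\log Z\ge N^2\max\Gamma_\sigma+o(N^2)$. So $\mu_\sigma$ maximizes $\Gamma_\sigma$.

\emph{Step 3: comparison.} Since $\mu^0$ is the unique maximizer of $\Gamma$, we can fix $\sigma_0>0$ so that all maximizers for $|\sigma|\le2\sigma_0$ are much closer than $\delta$ to $\mu^0$. This choice does not depend on the subsequence. Choose continuity points $\sigma_-\in[-2\sigma_0,-\sigma_0]$ and $\sigma_+\in[\sigma_0,2\sigma_0]$.

If $a$ is close enough to $a^0$, the marginal utilities of the two games differ by at most $\sigma_0$ on every network. Couple the game $a$ with the two subsidized potential games, using common meetings and shocks. If $g\subseteq g^+$, then
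\[
\Delta_{ij}(g)\le\Delta^0_{ij}(g)+\sigma_0\le\Delta^0_{ij}(g^+)+\sigma_+.
\]
The analogous bound holds from below, so the coupling preserves inclusion. Hence $\pi$ lies stochastically between $\pi^{\sigma_-}$ and $\pi^{\sigma_+}$.

By Steps 1 and 2, $\pi(\cP(\delta)^c)$ is negligible along the subsequence. Every sequence has such a subsequence, so $N\pi(\cP(\delta)^c)\to0$. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}

\emph{The effective potential.} The unique equilibrium has $p=F(a)\ne\frac12$. Put $z=n(x)-o(x')$, where $n$ and $o$ are the kernel versions of the standardized degrees. Then
\[
\cR[0](\eta)=2\int\eta^1(x,x')\,f(z),\qquad f(z)=\frac{F\big(a+v_2\sqrt{p(1-p)}\,z\big)-p}{\sqrt{p(1-p)}}=f_1z+f_2z^2+\cdots,
\]
and $f_2\ne0$ because $F''(a)\neq0$.

The part of degree two is $\langle\eta,(\cB-\sA)\eta\rangle=2f_1\big(\int on-\int no\big)=0$. So $\cB+\cB^*=2\sA$. This shows that the equilibrium is stable, that $\Sigma=I$, and that $W_2=0$. Next,
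\[
E_3=2f_2\int\eta^1(x,x')\big(n(x)-o(x')\big)^2.
\]
This is a combination of three distinct directed trees on four vertices, and it does not vanish on all networks.

Substituting an element of $\fA$ never lowers the number of vertices of a pattern. So all patterns in $W_3$ have at least four vertices. The same is true of $W_4,W_5,W_6$, which have at least four edges.

Suppose the four-vertex part of $W_3$ vanished on all networks. By multilinearity it would vanish on all kernels. Then $E_3=-\langle\nabla W_3,\cB^\dagger\eta\rangle$ would be a combination of patterns with at least five vertices, contradicting Lemma \ref{lem:count}. So $W$ is nonzero, and all its patterns have exactly four vertices.

Let $\mu^\otimes$ be the law with independent pairs. Under $\mu^\otimes$, $W$ is an average of $\binom N4$ orthogonal copies of a fixed nonzero variable. Hence $\frac{N^2}2W$ has $L^2(\mu^\otimes)$ norm bounded above and bounded away from zero.

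\emph{Comparison with independent pairs.} Put $T_0=\frac{N^2}2W+N^{-1}\sum_e\langle\vartheta_{N,e},\xi_e\rangle$, and let
\[
Z(r)=\E_{\mu^\otimes}\big[e^{rT_0}\mathbf 1_{\cP(\delta)}\big].
\]
For small $\delta$, Lemma \ref{lem:moments} applies to $(rW,r\vartheta_N)$ uniformly in $r\in[0,1]$. The densities in $\nabla_eT_0$ have two free vertices, so $\|\nabla_eT_0\|_2\le C/N$ under each of these measures. By Lemma \ref{lem:poinc}, $(\log Z)''\le C$. Both $\log Z$ and its derivative are $o(1)$ at $r=0$, so $Z(1)\le C$.

For any event $A$ and any $M>0$ it follows that
\[
\mu^\otimes(A)\le\mu^\otimes(\cP(\delta)^c)+\mu^\otimes(T_0<-M)+Ce^M\nu(A).
\]
Since $T_0$ is bounded in $L^2(\mu^\otimes)$, $\nu(A_N)\to0$ implies $\mu^\otimes(A_N)\to0$.

\emph{Conclusion.} Suppose $\|\bar\pi_N-\nu'_N\|_{\TV}\to0$ along a subsequence. By Theorem \ref{thm:main}, $\log(\nu'_N/\nu_N)\to0$ in $\nu_N$-probability. Where both measures are positive, this log-ratio equals $T=\Phi'_N-\Phi^{\rm eff}_N+\text{const}$, where $\Phi_N'$ is the potential of $\nu_N'$. So $T\to0$ in $\nu_N$-probability, and hence in $\mu^\otimes$-probability.

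The function $T$ is a sum of terms that each depend on at most six pairs. For such functions of independent variables whose atoms are bounded below, hypercontractivity gives $\|T\|_4\le C\|T\|_2$ (O'Donnell, 2014, Chapter 10). By the Paley--Zygmund inequality, convergence to zero in probability then forces $\|T\|_2\to0$.

But $W$ is orthogonal to every function of at most three agents. Therefore $\|T\|_2\ge\|\frac{N^2}2W\|_2\ge c$, a contradiction. \qed

\end{document}
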